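\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcounter{intro}
\theoremstyle{plain}
\newtheorem{theoremi}[intro]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\AA{\mathbf{A}}
\def\FF{\mathbf{F}}
\def\GG{\mathbf{G}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\ade{\mathbb{A}_S}
\def\Aa{\mathcal{A}}
\def\Kk{\mathcal{K}}
\def\Mm{\mathcal{M}}
\def\Oo{\mathcal{O}}
\def\Lie{\operatorname{Lie}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\SL{\operatorname{SL}}
\def\Sp{\operatorname{Sp}}
\def\R{\operatorname{R}}
\def\ad{\operatorname{ad}}
\def\tG{\widetilde G}
\def\tGa{\widetilde\Gamma}

\begin{document}

\title[Congruence kernels of non-reductive groups]{On congruence kernels of non-reductive groups over function fields}
\author{Claude}
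\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a local condition under which a split unipotent normal subgroup makes no contribution to the congruence kernel of a linear algebraic group over a global function field, and we show that the condition is also necessary for semidirect products. We then reduce the congruence subgroup problem for an arbitrary pseudo-reductive group to the case of simply connected simple groups. This settles two questions of Prasad and Rapinchuk. The first has a negative answer as stated, in every characteristic, and a positive answer once the absence of fixed vectors is replaced by the absence of trivial composition factors.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bass--Milnor--Serre~\cite{BMS} and Serre~\cite{Serre}, the congruence subgroup problem for a linear algebraic group $G$ over a global field $k$ has been understood as the problem of computing a profinite group, the \emph{congruence kernel} $C(G)$. This group is trivial precisely when every finite index subgroup of an $S$-arithmetic group is a congruence subgroup. Most work on it concerns simply connected simple groups; see~\cite{Rag,PR} for the classical results and~\cite{Rap} for a recent one. Over number fields little is lost by this restriction. Tori have trivial congruence kernel by a theorem of Chevalley~\cite{Chev}, the same is easily seen for unipotent groups, and the Levi decomposition reduces the general case to the semisimple one.

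In positive characteristic this reduction breaks down. The additive group has infinite congruence kernel, Levi subgroups need not exist, and the quotient by the unipotent $k$-radical is only pseudo-reductive. In~\cite[\S2.4]{PR}, Prasad and Rapinchuk ask what can be saved. Their first question is whether $C(G)\simeq C(G/U)$ when $U$ is a connected unipotent normal subgroup, the $S$-arithmetic subgroups of $G$ are Zariski dense, and $G$ has no non-zero fixed vector in $\Lie(U)$. The case which they record as known is that of a semidirect product with a vector group. Their second question is whether the structure theory of Conrad--Gabber--Prasad~\cite{CGP} reduces the pseudo-reductive case to the reductive one. We know of no earlier answer to either question.

Here we answer both. It turns out that no condition on $\Lie(U)$ can be both necessary and sufficient for $U$ to be harmless. What matters is whether the groups of points of $U$ over the completions of $k$ carry invariant characters.

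\medskip

To state the results precisely, let $k$ be a global function field of characteristic $p$, let $S$ be a finite non-empty set of places, and let $\Gamma$ be an $S$-congruence subgroup of $G(k)$. All our groups are smooth and affine, and a \emph{character} of a topological group is a continuous homomorphism to $\RR/\ZZ$. We begin with the case in which the answer is simplest.

\begin{theoremi}\label{thm:1}
Let $G=H\ltimes U$, where $U$ is split unipotent and $H$ is semisimple and simply connected, each $k$-simple factor of $H$ being isotropic at some place in $S$. If $G(k_v)$ has no non-trivial character for almost all places $v$, then $C(G)\to C(H)$ is an isomorphism. Otherwise its kernel is infinite.
\end{theoremi}

For a unipotent normal subgroup $U$ of a general group $G$, the relevant condition is the following.
\begin{itemize}
\item[(L)] For every finite index subgroup $N$ of $\Gamma$ and every place $v$, the only character of $U(k_v)$ which is invariant under conjugation by $N$ is the trivial one.
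\end{itemize}

\begin{theoremi}\label{thm:2}
Let $G$ be connected and let $U$ be a connected unipotent normal $k$-subgroup.
\begin{enumerate}
\item If $U$ is split and {\rm(L)} holds, then $C(G)\to C(G/U)$ is an isomorphism.
\item If $U$ is split, $G=H\ltimes U$ and {\rm(L)} fails, then $C(G)\to C(G/U)$ has infinite kernel.
\item If $\Gamma$ is Zariski dense and the $G_{\bar k}$-module $\Lie(U)\otimes\bar k$ has no trivial composition factor, then $U$ is split and {\rm(L)} holds. Hence $C(G)\simeq C(G/U)$.
\item For every $k$ and $S$ there is a pair $(G,U)$, with $\Gamma$ Zariski dense and no non-zero fixed vector in $\Lie(U)$, such that $C(G/U)$ is trivial and $C(G)$ is infinite.
\end{enumerate}
\end{theoremi}

Thus the first question has a negative answer, by~(iv). The hypothesis of~(iii) agrees with that of Prasad--Rapinchuk whenever $\Lie(U)\otimes\bar k$ is semisimple. In~(i) and~(iii), the extension of $G/U$ by $U$ need not split, and the action on $U$ need not be linear in any sense.

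Now suppose that $G$ is pseudo-reductive. The theory of~\cite{CGP} attaches to $G$ a family of absolutely almost simple, simply connected groups $G_i$ over finite extensions $k_i$ of $k$. We keep those which are isotropic at some place in the set $S_i$ of places above $S$. The corresponding factors form a group $\tG^+$, with a homomorphism $\tG^+\to G$ whose kernel $Z^+$ is central (see Section~\ref{S.pseudo}). Write $k_s$ for a separable closure of $k$.

\begin{theoremi}\label{thm:3}
Let $G$ be pseudo-reductive. If $Z^+(k_s)$ is trivial, then $C(G)$ is isomorphic to the product of the $S_i$-congruence kernels of the groups $G_i$. Otherwise $C(G)$ is infinite.
\end{theoremi}

These are reduction theorems, and they say nothing new about the simple groups $G_i$ themselves. We also do not treat wound unipotent normal subgroups, which cannot occur in the situation of Theorem~\ref{thm:2}(iii).

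\medskip

The main step is to show that, under~(L), the generic element of $U$ is a product of commutators with fixed elements of $N$. This is false if we only allow polynomial formulae, so in Section~\ref{S.polynomials} we also allow the coordinates of an element of $k$ with respect to a basis over $k^{p^n}$. This is an elementary form of Kato's relative perfection~\cite{Kato}. In Section~\ref{S.central} we work along a central series. At each step the obstruction is a system of polynomials, which we break into additive parts, as in the equidistribution theory of Bergelson--Leibman~\cite{BL}. The adjoint system, with respect to the residue pairing, defines a smooth group $D$. Either $D$ is trivial and the induction continues, or $D$ yields both local characters and non-congruence subgroups. Theorems~\ref{thm:1} and~\ref{thm:2} are assembled in Section~\ref{S.synthesis}. Theorem~\ref{thm:3} is proved in Section~\ref{S.pseudo}, by combining~\cite{CGP} with Serre's argument for groups which are not simply connected. Section~\ref{S.examples} contains examples, including the one for Theorem~\ref{thm:2}(iv).

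\section{Notation and background}\label{S.notation}

We write $\Oo$ for the ring of $S$-integers of $k$ and $\ade$ for the ring of ad\`eles without components in $S$. We put $k_S=\prod_{v\in S}k_v$, which contains $k$ diagonally. For an affine $k$-variety $X$, the set $X(k)$ always has the topology induced from $X(\ade)$. Thus the non-zero ideals of $\Oo$ form a basis of neighbourhoods of $0$ in $k$. A subset of $k$ is \emph{bounded} if it lies in a fractional ideal.

A \emph{congruence subgroup} of $G(k)$ is an open subgroup $\Gamma$ which is relatively compact in $G(\ade)$; any two are commensurable. Writing $\widehat\Gamma$ for the profinite completion, we have
\[
C(G)\ =\ \ker\bigl(\widehat\Gamma\to G(\ade)\bigr).
\]
This is the intersection of the closures in $\widehat\Gamma$ of the open subgroups of $\Gamma$. Neither $C(G)$ nor condition~(L) depends on the choice of $\Gamma$.

We use the following facts on a connected unipotent group $U$, for which see~\cite[Appendix~B]{CGP}. It is \emph{wound} if every $k$-morphism $\AA^1\to U$ is constant. There is a unique split normal subgroup $U_s$ with $U/U_s$ wound, and its formation commutes with separable field extension. Tori act trivially on wound groups. Quotients of split groups are split, and a split commutative group killed by $p$ is isomorphic to some $\GG_a^d$. Finally, a split group is isomorphic to an affine space as a variety, and its torsors over affine schemes are trivial. We always choose coordinates in which the identity is the origin.

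\begin{lemma}\label{lem:series}
Let $U$ be a split unipotent normal subgroup of $G$. There is a series $U=U_0\supset U_1\supset\cdots\supset U_r=1$ of split normal subgroups of $G$ such that each $U_i/U_{i+1}$ is central in $U/U_{i+1}$ and isomorphic to some $\GG_a^d$.
\end{lemma}

\begin{proof}
Let $U_{i+1}$ be generated by the commutators of $U$ with $U_i$ and by the $p$-th powers in $U_i$. It is smooth, connected and normal in $G$, and it is a proper subgroup of $U_i$ unless $U_i=1$. If $U_i$ is split, then $U_{i+1}$ is generated by images of affine spaces passing through the identity. These map trivially to any wound quotient, so $U_{i+1}$ is split.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $U$ be a split unipotent normal subgroup of $G$. The map $C(G)\to C(G/U)$ is surjective. It is injective if every finite index normal subgroup of $\Gamma$ contains a neighbourhood of $1$ in $U(k)$.
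\end{lemma}

\begin{proof}
The quotient map $q$ has a section as a morphism of varieties, so it is open and surjective on $k$-points. In particular $q(\Gamma)$ is a congruence subgroup. For each open subgroup $\Gamma'$ of $\Gamma$, the closure of $\Gamma'$ in $\widehat\Gamma$ maps onto the closure of $q(\Gamma')$, which contains $C(G/U)$. Surjectivity follows by compactness.

Now let $c\in C(G)$ have trivial image, and let $N$ be a finite index normal subgroup of $\Gamma$. Choose an open subgroup $\Gamma'$ with $\Gamma'\cap U(k)\subseteq N$, and put $N'=N\cap\Gamma'$. Then $N'$ is the intersection of the two finite index subgroups $\Gamma'$ and $\Gamma\cap q^{-1}(q(N'))$. The closure of each contains $c$, so the closure of $N$ does too. Since $N$ is arbitrary, $c=1$.
\end{proof}

\section{Generalized polynomials}\label{S.polynomials}

In this section we set up the class of maps with which we will work, and prove two lemmas about them. No algebraic group other than $\GG_a$ appears.

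\subsection{Components}
Fix $t\in k\setminus k^p$, and let $K$ be $k$, $k_s$ or a completion $k_v$. For each $n$, an element $x\in K$ can be written uniquely as
\[
x\ =\ \sum_{0\le i<p^n}t^i x_i^{p^n},\qquad x_i\in K.
\]
We call the $x_i$ the \emph{components of level $n$} of $x$. A \emph{generalized polynomial} on $\AA^m$ is a polynomial, with coefficients in $k$, in the components of some level of the coordinates. It defines a function on $K^m$ for each $K$. Since $k$ is infinite, an identity between generalized polynomials which holds over $k$ holds over every $K$.

Let $P$ be a polynomial. Substituting the expansion above for its variables, and then expanding the resulting coefficients in the same way, shows that the components of $P(x)$ are polynomials in those of $x$. Also, a component of a component is a component. Hence generalized polynomial maps are closed under composition.

These maps are clearly continuous on $k_v^m$. They are also continuous on $k^m$, and they take bounded sets to bounded sets. Indeed, we have $(a^{p^n}x)_i=ax_i$, and $\Oo$ is a finitely generated $\Oo^{p^n}$-module.

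\subsection{Adjoints}
Let $\Aa$ be the ring, under composition, of additive generalized polynomials in one variable. It is generated by $k$, the Frobenius $F:x\mapsto x^p$, and the components of level one. For each place $v$, let $\psi_v(x)\in\FF_p$ be the trace of the residue at $v$ of $x\,dt$. The pairing $\psi_v(\omega x)$ identifies $k_v$ with its dual. The invariance of $\psi_v$ under the Cartier operator reads
\[
\psi_v(\omega x^p)\ =\ \psi_v(\omega_{p-1}x),
\]
where $\omega_{p-1}$ is a component of level one. Since $x_i=(t^{p-1-i}x)_{p-1}$, it follows that every $\varphi\in\Aa$ has a unique \emph{adjoint} $\varphi^*\in\Aa$, satisfying
\[
\psi_v(\omega\,\varphi(x))\ =\ \psi_v(\varphi^*(\omega)\,x)\qquad\text{for all $v$ and all }\omega,x\in k_v.
\]
The map $\varphi\mapsto\varphi^*$ is an anti-involution which fixes $k$. We extend it to matrices, so that a map $\varphi:\GG_a\to\GG_a^d$ has as adjoint a row vector $\varphi^*\in\Aa^d$.

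For $\omega\in k_S^d$ and $z\in k^d$, we put
\[
\lambda_\omega(z)\ =\ \sum_{v\in S}\psi_v(\omega_v\cdot z).
\]
By the self-duality of the ad\`eles, $\lambda_\omega$ vanishes on a neighbourhood of $0$ in $k^d$ if and only if $\omega\in k^d$. By the residue theorem, a single neighbourhood serves for all $\omega$ in a bounded subset of $k^d$.

Let $L$ be a finitely generated left submodule of $\Aa^d$. We set
\begin{align*}
D(K)&=\{\omega\in K^d:\ell(\omega)=0\text{ for all }\ell\in L\},\\
E&=\{\omega\in k_S^d:\ell(\omega)\in k\text{ for all }\ell\in L\}.
\end{align*}

\begin{lemma}\label{lem:linear}
\begin{enumerate}
\item If $D(k_s)=0$, then $L=\Aa^d$.
\item If $D(k_s)\ne0$, then $D(k_v)\ne0$ for infinitely many $v$, and $E/k^d$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Passing to components of high level is an invertible change of variables over $\Aa$. So, changing $d$, we may assume that $L$ is generated by $L_0=L\cap k[F]^d$. Every left ideal of the domain $k[F]$ is principal, so $L_0$ has a $k[F]$-basis $\ell_1,\ldots,\ell_e$.

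We claim that the linear parts of the $\ell_j$ are linearly independent over $k$. Suppose that $\ell=\sum a_j\ell_j$, with $a_j\in k$, has zero linear part. Expanding its coefficients gives $\ell=\sum_{i<p}t^iF\ell^{(i)}$, with $\ell^{(i)}\in k[F]^d$. Now $\ell^{(i)}$ is a component of $\ell$, so it lies in $L_0$. Expressing each $\ell^{(i)}$ in the basis, we find that the coefficient of $\ell_j$ in $\ell$ has zero constant term. Thus $a_j=0$, as claimed.

Hence $\Psi=(\ell_1,\ldots,\ell_e):\GG_a^d\to\GG_a^e$ is smooth and surjective, and $D$ is the functor of points of its smooth kernel. If $D(k_s)=0$, then $\Psi$ is an isomorphism, which gives~(i).

Suppose that $D(k_s)\ne 0$. A finite separable extension of $k$ embeds in $k_v$ for infinitely many $v$, which gives the first assertion of~(ii). If $\dim D>0$, then $E$ contains the uncountable group $\prod_{v\in S}D(k_v)$, while $k$ is countable. Finally, suppose that $D$ is finite. The group $E/k^d$ maps onto
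\[
Q\ =\ \bigl(k^e\cap\Psi(k_S^d)\bigr)/\Psi(k^d).
\]
For every $v$, the subgroup $\Psi(k_v^d)$ is open in $k_v^e$, with quotient $H^1(k_v,D)$. This quotient is non-zero at the infinitely many places where $D$ becomes constant. By weak approximation, $Q$ maps onto the product of these quotients over any finite set of places outside $S$. So $Q$ is infinite.
\end{proof}

\subsection{Additive parts}
A polynomial map $f:\AA^n\to\GG_a^d$ with $f(0)=0$ can be written uniquely as
\begin{equation}\label{eqn:parts}
f(x)\ =\ \sum_m\varphi_m(x^m),
\end{equation}
where $m$ runs over exponent vectors not in $p\ZZ^n$, and each $\varphi_m:\GG_a\to\GG_a^d$ is an additive polynomial. We call the $\varphi_m$ the \emph{additive parts} of $f$.

\begin{lemma}\label{lem:parts}
Let $I$ be a non-zero ideal of $\Oo$. Each $\varphi_m$ is a finite sum of maps $f\circ a$, where $a:\AA^1\to\AA^n$ is a polynomial map such that all coordinates of $a(0)$ lie in $I$.
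\end{lemma}

\begin{proof}
First let $e$ be a positive integer prime to $p$. The sums of $e$-th powers form an infinite subfield $k_0$ of $k$. By Vandermonde, the polynomial $x$ is a $k_0$-linear combination of polynomials $(x+y)^e$ with $y\in k_0$. So there is an identity
\begin{equation}\label{eqn:waring}
x\ =\ \sum_j(\alpha_jx+\beta_j)^e,\qquad\alpha_j,\beta_j\in k.
\end{equation}
In particular $k_0=k$. Multiplying by an $e$-th power and rescaling $x$, we may assume that $\beta_j\in\Oo$.

Next, let $m\ne m'$ be two exponents outside $p\ZZ^n$. We claim that there is a finite family $(c_l)$ in $(k^\times)^n$ with
\[
\sum_lc_l^{m'}=0\qquad\text{and}\qquad\sum_lc_l^m\ne0.
\]
If not, the rule $\sum c_l^{m'}\mapsto\sum c_l^m$ is well defined, and by the previous paragraph it is a field endomorphism $\rho$ of $k$. It satisfies $\rho(c)^{m'_j}=c^{m_j}$ for all $c\in k^\times$ and all $j$. Choose $i$ such that $a=m'_i$ is prime to $p$. Then $m_i\ne0$, and we write $m_i=p^hb$ with $b$ prime to $p$. We get $\rho(t)=s^{p^h}$, for an element $s$ satisfying
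\[
s^a=t^b,\qquad(s+1)^a=(t+1)^b.
\]
Take logarithmic differentials and divide: since $dt\ne0$, we obtain $(s+1)/s=(t+1)/t$. So $s=t$ and $m=p^hm'$. This forces $h=0$ and $m=m'$, a contradiction.

Now fix $m$. Multiplying together such families, one for each other exponent $m'$ occurring in~\eqref{eqn:parts}, we get a family $(c_l)$ for which all the sums $\sum c_l^{m'}$ vanish and $c=\sum c_l^m$ does not. After rescaling, the coordinates of the $c_l$ lie in $I$. With coordinatewise multiplication, we then have
\[
\sum_lf(c_ly)\ =\ \varphi_m(c\,y^m).
\]
Choose $i$ such that $e=m_i$ is prime to $p$. Substitute $\alpha_jx/c+\beta_j$ for $y_i$ and $1$ for the other coordinates of $y$, and sum over $j$. By~\eqref{eqn:waring}, the result is $\varphi_m(x)$.
\end{proof}

\section{Reduction to a central step}\label{S.central}

Throughout this section $U$ is a split unipotent normal subgroup of $G$, with a series as in Lemma~\ref{lem:series}, and $N$ is a fixed finite index subgroup of $\Gamma$. We write $\gamma\cdot u$ for the conjugation action, and $[\gamma,u]=(\gamma\cdot u)u^{-1}$.

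\subsection{Products of commutators}
Let $V$ be one of the quotients $U/U_i$, and let $\Delta_V$ be the image of $\Gamma\cap U(k)$. It is a $\Gamma$-stable open subgroup of $V(k)$. The images of the groups $\Gamma'\cap U(k)$, for $\Gamma'$ open and normal in $\Gamma$, are $\Gamma$-stable open subgroups which form a basis of neighbourhoods of $1$.

For an affine space $X$, let $\Mm_V(X)$ be the set of finite products of maps
\[
[\gamma,\alpha]:X\to V,
\]
where $\gamma\in N$ and $\alpha$ is a generalized polynomial map with $\alpha(0)\in\Delta_V$. Since $[\gamma,\alpha]^{-1}=[\gamma^{-1},\gamma\cdot\alpha]$, this is a group, and it is stable under $N$. By continuity, if $f\in\Mm_V(X)$ and $a:X'\to X$ is a generalized polynomial map, then
\begin{equation}\label{eqn:subst}
f\circ a\in\Mm_V(X')\quad\text{whenever $a(0)$ is close enough to $0$},
\end{equation}
where the required closeness depends only on $f$. We say that $V$ is \emph{$N$-generated} if its identity map lies in $\Mm_V(V)$.

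\begin{lemma}\label{lem:generated}
Suppose that $U$ is $N$-generated.
\begin{enumerate}
\item For every $v$, the group $U(k_v)$ has no non-trivial $N$-invariant character.
\item If $N$ is normal in $\Gamma$, then $N$ contains a neighbourhood of $1$ in $U(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have an identity $u=\prod_j[\gamma_j,\alpha_j(u)]$. It holds on $U(k_v)$, which gives~(i). For $u\in U(k)$ near $1$, all the $\alpha_j(u)$ lie in $\Gamma$, so each commutator lies in $N$. This gives~(ii).
\end{proof}

\subsection{The obstruction}\label{SS.obstruction}
For the rest of this section we put $V=U/U_{i+1}$, $W=U/U_i$ and $Z=U_i/U_{i+1}\simeq\GG_a^d$, and we \emph{assume that $W$ is $N$-generated}. Recall that $V\simeq Z\times W$ as a variety, and that $\Delta_V$ maps onto $\Delta_W$.

Write the identity map of $W$ as $\prod[\gamma_j,\alpha_j]$, and lift each $\alpha_j$ to a generalized polynomial map $W\to V$ whose value at $1$ lies in $\Delta_V$. We obtain a section $s\in\Mm_V(W)$ of the projection $V\to W$. The constant map $s(1)$ also lies in $\Mm_V(W)$ and has its value in $Z$, so on dividing by it we may assume that $s(1)=1$. For $\gamma\in N$, consider the maps
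\begin{equation}\label{eqn:defects}
\begin{aligned}
f(w,w')&=s(w)s(w')s(ww')^{-1},\\
f_\gamma(w)&=(\gamma\cdot s(w))\,s(\gamma\cdot w)^{-1},\\
g_\gamma(z)&=\gamma\cdot z-z,
\end{aligned}
\end{equation}
defined on $W\times W$, $W$ and $Z$ respectively. They take values in $Z$, they vanish at the origin, and by~\eqref{eqn:subst} they lie in the corresponding groups $\Mm_V(X)$.

The maps $f_\gamma$ and $g_\gamma$ are specializations of generalized polynomial maps in which the matrix entries of $\gamma$ are additional variables. Hence all the maps~\eqref{eqn:defects} are polynomials of bounded degree in the components of one fixed level. Since $\gamma\in\Gamma$, their coefficients lie in one fixed fractional ideal.

Let $\Phi$ be the set of all the additive parts of these polynomials. By Lemma~\ref{lem:parts} and~\eqref{eqn:subst}, we have
\begin{equation}\label{eqn:Phi}
\Phi\ \subseteq\ \Mm_V(\AA^1).
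\end{equation}
We make the additive polynomials $\GG_a\to Z$ into an $\Oo$-module, by letting $a$ send $\varphi$ to $x\mapsto\varphi(ax)$. This multiplies $\varphi^*$ on the left by $a$. Since $\Oo$ is finite over each $\Oo^{p^n}$, the bounds above show that $\Phi$ generates a \emph{finitely generated} $\Oo$-module. In particular, the left $\Aa$-submodule $L$ of $\Aa^d$ generated by the $\varphi^*$, for $\varphi\in\Phi$, is finitely generated. Let $D$ and $E$ be attached to $L$ as in Lemma~\ref{lem:linear}.

\begin{lemma}\label{lem:step}
If $D(k_s)=0$, then $V$ is $N$-generated.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:linear}(i), the identity matrix is a finite sum $\sum\theta_j\varphi_j^*$, with $\varphi_j\in\Phi$ and $\theta_j$ a column vector over $\Aa$. Taking adjoints, the identity map of $Z$ is $\sum\varphi_j\circ\theta_j^*$. By~\eqref{eqn:Phi} and~\eqref{eqn:subst}, it lies in $\Mm_V(Z)$. Now write $x\in V$ as $z(x)s(w(x))$, where $w(x)$ is its image in $W$. Both $z$ and $w$ are generalized polynomial maps which vanish at the origin, so both factors lie in $\Mm_V(V)$.
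\end{proof}

\subsection{Invariant characters}
For $K=k$ or $k_v$, every element of $V(K)$ is uniquely of the form $z\,s(w)$. We have
\begin{equation}\label{eqn:rules}
\begin{aligned}
z\,s(w)\;z's(w')&=\bigl(z+z'+f(w,w')\bigr)\,s(ww'),\\
\gamma\cdot\bigl(z\,s(w)\bigr)&=\bigl(z+g_\gamma(z)+f_\gamma(w)\bigr)\,s(\gamma\cdot w).
\end{aligned}
\end{equation}
Moreover, if $h=\sum\varphi_m(x^m)$ is one of the maps~\eqref{eqn:defects}, written in terms of components $x$, then for $\omega\in k_v^d$ we have
\begin{equation}\label{eqn:phase}
\psi_v(\omega\cdot h)\ =\ \sum_m\psi_v\bigl(\varphi_m^*(\omega)\,x^m\bigr).
\end{equation}

\begin{lemma}\label{lem:characters}
\begin{enumerate}
\item If $\omega\in D(k_v)$ is non-zero, then $z\,s(w)\mapsto\psi_v(\omega\cdot z)$ is a non-trivial $N$-invariant character of $V(k_v)$.
\item If $\omega\in E$, then $\chi_\omega(z\,s(w))=\lambda_\omega(z)$ defines an $N$-invariant homomorphism on every sufficiently small $\Gamma$-stable open subgroup of $V(k)$. If it vanishes on a neighbourhood of $1$, then $\omega\in k^d$.
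\end{enumerate}
\end{lemma}

\begin{proof}
In~(i) the right hand side of~\eqref{eqn:phase} is zero, and the assertion follows from~\eqref{eqn:rules}.

In~(ii), the map $\varphi\mapsto\varphi^*(\omega)$ is $\Oo$-linear and takes values in $k$ on the finitely generated module spanned by $\Phi$. So the elements $\varphi^*(\omega)$, for $\varphi\in\Phi$, form a bounded subset of $k$. Sum~\eqref{eqn:phase} over $v\in S$. By the residue theorem, there is a non-zero ideal $I$, \emph{independent of $\gamma$}, such that $\lambda_\omega(h)=0$ whenever $h$ is one of the maps~\eqref{eqn:defects} and the components $x$ lie in $I$. The first assertion now follows from~\eqref{eqn:rules}, and the second on restricting to $Z(k)$.
\end{proof}

\subsection{Summary}\label{SS.summary}
The trivial group is $N$-generated. So, if $U$ is not $N$-generated, there is an index $i$ for which $W$ is $N$-generated and $V$ is not. For this index we have $D(k_s)\ne0$, by Lemma~\ref{lem:step}, so Lemmas~\ref{lem:linear}(ii) and~\ref{lem:characters} apply. Since $U(k_v)\to V(k_v)$ is surjective, Lemma~\ref{lem:generated}(i) shows that the following are equivalent:
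\begin{enumerate}
\item $U$ is $N$-generated;
\item for every $v$, the group $U(k_v)$ has no non-trivial $N$-invariant character;
\item the same holds for almost all $v$.
\end{enumerate}

\section{Synthesis}\label{S.synthesis}

We now deduce Theorem~\ref{thm:1} and the first three parts of Theorem~\ref{thm:2}.

\subsection{Proof of Theorem~\ref{thm:2}(i)}
By Section~\ref{SS.summary}, condition~(L) says that $U$ is $N$-generated for every $N$. The result follows from Lemmas~\ref{lem:generated}(ii) and~\ref{lem:kernel}.

\subsection{Proof of Theorem~\ref{thm:2}(ii)}
We may take $\Gamma=\Gamma_H\ltimes\Delta$, with $\Gamma_H\subset H(k)$ and $\Delta\subset U(k)$. The kernel of $\widehat\Gamma\to\widehat\Gamma_H$ is the closure of $\Delta$. So the kernel $\Kk$ of $C(G)\to C(H)$ is the intersection of the closures in $\widehat\Gamma$ of the open subgroups of $\Delta$.

Choose $N$ for which~(L) fails, and take $V$ and $E$ as in Section~\ref{SS.summary}. For $\omega\in E$, we pull $\chi_\omega$ back to a small $\Gamma$-stable open subgroup $\Delta'$ of $\Delta$. Being $N$-invariant, it extends to a homomorphism
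\[
(N\cap\Gamma_H)\ltimes\Delta'\ \to\ \FF_p
\]
which is trivial on the first factor. The source has finite index in $\Gamma$, so this extends continuously to its closure in $\widehat\Gamma$. Restricting to $\Kk$, we obtain a homomorphism $E\to\Hom(\Kk,\FF_p)$.

Suppose that $\omega$ lies in the kernel. By compactness, $\chi_\omega$ vanishes on an open subgroup of $\Delta$. Since $U(k)\to V(k)$ is open, Lemma~\ref{lem:characters}(ii) gives $\omega\in k^d$. But $E/k^d$ is infinite, so $\Kk$ is infinite.

\subsection{Proof of Theorem~\ref{thm:2}(iii)}
The subgroup $U_s$ is normalized by $G(k_s)$, hence by $G$. A maximal torus of $G$ acts trivially on the wound group $U/U_s$. So $G_{\bar k}$ acts on $\Lie(U/U_s)\otimes\bar k$ through a unipotent quotient, and all the composition factors are trivial. Therefore $U=U_s$.

Let $N$ have finite index in $\Gamma$; it is Zariski dense, since $G$ is connected. Suppose that $U(k_v)$ has a non-trivial $N$-invariant character. Restricting it to the last term $U_i(k_v)$ on which it is non-trivial, we get a non-trivial $N$-invariant character $\chi$ of $Z(k_v)$, where $Z=U_i/U_{i+1}$.

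The action on $Z$ may not be linear (see~\cite{McN} for this phenomenon), so we embed $Z$ in a representation. The space $\Hom(Z,\GG_a)$ is a $G$-submodule of $k[Z]$. When it is filtered by order of vanishing at $0$, its graded pieces are Frobenius twists of the dual of $\Lie(Z)$. Choose a finite-dimensional submodule containing the coordinate functions, and let $M$ be its dual. Then $Z$ is a closed $G$-stable subgroup of $M$, and the composition factors $M_j$ of $M\otimes\bar k$ are all non-trivial.

We claim that some element
\[
\sigma\ =\ \sum_{l=1}^r(\gamma_l-1),\qquad\gamma_l\in N,
\]
acts invertibly on $M$. Note that every element of the augmentation ideal of $\FF_p[N]$ has this form. By density and Burnside's theorem, the elements $\gamma-1$ span a non-zero ideal of $\End(M_j)$, that is, the whole algebra. Matrix algebras have multilinear central polynomials with integer coefficients~\cite{Raz}. Evaluating one at suitable elements $\gamma-1$, we find a $\sigma$ which acts on $M_j$ as a non-zero scalar. So, for large $r$, each of the functions $\det\bigl(\sum(g_l-1)\,|\,M_j\bigr)$ is non-zero on the irreducible variety $G_{\bar k}^r$. Their product is then non-zero at some point of the dense subset $N^r$, which proves the claim.

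This $\sigma$ restricts to a closed immersion $Z\to Z$, which must be an automorphism. But $\chi\circ\sigma$ is trivial, since $\chi$ is $N$-invariant. So $\chi$ is trivial, a contradiction.

\subsection{Proof of Theorem~\ref{thm:1}}
For almost all $v$ the group $H(k_v)$ is perfect, and the characters of $G(k_v)$ are then the $H(k_v)$-invariant characters of $U(k_v)$. So, if $G(k_v)$ has a non-trivial character for infinitely many $v$, then~(L) fails and Theorem~\ref{thm:2}(ii) applies.

Conversely, suppose that~(L) fails for $N$. By Section~\ref{SS.summary}, for infinitely many $v\notin S$ there is a non-zero $\omega\in D(k_v)$. It is enough to show that the corresponding character in Lemma~\ref{lem:characters}(i) is invariant under $H(k_v)$.

The maps $f_h$ and $g_h$ of~\eqref{eqn:defects} make sense for all $h\in H(k_v)$. For each of their additive parts $\varphi_m$, the element $\varphi_m^*(\omega)$ is a polynomial over $k_v$ in the components, of some level $n$, of the entries of $h$. It vanishes on the closure of $N\cap H(k)$, which is open in $H(k_v)$ by strong approximation~\cite{Prasad}. The $p^n$-th powers of the components are coordinates on the Weil restriction of $H$ from $k_v$ to $k_v^{p^n}$. This is a smooth connected group, so a non-empty open set of its rational points is Zariski dense. Thus $\varphi_m^*(\omega)=0$ for all $h\in H(k_v)$, and the invariance follows from~\eqref{eqn:rules} and~\eqref{eqn:phase}.

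\section{Pseudo-reductive groups}\label{S.pseudo}

In this section $G$ is pseudo-reductive. Since $[k:k^p]=p$, the classification in~\cite[Theorem~10.2.1]{CGP} applies, and it expresses $G$ as the product of a generalized standard group and a totally non-reduced group. Together with~\cite[Propositions~7.3.3 and~9.9.4]{CGP}, it provides the following data (see also the summary in~\cite[\S2.3]{Conrad}). We write $\R$ for Weil restriction.
\begin{itemize}
\item A homomorphism $\pi:\tG=\prod\tG_i\to G$, with central kernel, whose image is the derived group.
\item Finite extensions $k_i/k$, absolutely almost simple, simply connected $k_i$-groups $G_i$, and homomorphisms $f_i:\tG_i\to\R_{k_i/k}(G_i)$. Each $f_i$ is bijective on $k$-points and on $k_s$-points, and a homeomorphism on adelic points. It is an isomorphism except for the exotic and non-reduced factors in characteristics $2$ and $3$.
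\item A presentation of $G$ as a central quotient of $\tG\rtimes B$, where $B$ is a Cartan subgroup of $G$. The group $B$ is commutative and pseudo-reductive, and it acts on each $\tG_i$ fixing a Cartan subgroup pointwise.
\end{itemize}
The action of $B$ induces inner automorphisms of the $G_i$, so the presentation gives a homomorphism
\[
\ad:G\ \to\ \prod\R_{k_i/k}(G_i^{\mathrm{ad}})
\]
such that $\ad\circ\pi$ is the natural map. A $k_s$-point of its kernel acts trivially on $\tG(k_s)$. It therefore centralizes the derived group, lies in $B$, and is central in $G$.

Let $\tG^+$ be the product of those $\tG_i$ for which $G_i$ is isotropic at some place in $S_i$, and let $Z^+$ be the kernel of $\pi$ on $\tG^+$. The maps $f_i$ identify $C(\tG^+)$ with the product in Theorem~\ref{thm:3}. They also show that $Z^+(k_s)$ is finite, and that $\tG^+$ satisfies strong approximation~\cite{Prasad}.

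We need the function field version of Chevalley's theorem.

\begin{lemma}\label{lem:torus}
Let $T$ be a torus and let $A$ be a subgroup of a congruence subgroup of $T(k)$. Then $A$ is finitely generated, and its closure in $T(\ade)$ is $\widehat A$.
\end{lemma}

\begin{proof}
Over a splitting field, $A$ embeds continuously in a product of $S$-unit groups. So it is enough to see that $(\Oo^\times)^n$ is closed in $\Oo^\times$ for every $n$. An element of its closure is an $n$-th power in $k_v$ for all $v\notin S$. It is then an $n$-th power in $k$. For the $p$-part of $n$ this holds because $k_v/k$ is separable. For the rest it is the Grunwald--Wang theorem, which has no exceptional case for function fields~\cite[Chapter~X]{AT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Choose a congruence subgroup $\tGa$ of $\tG^+(k)$, with $\pi(\tGa)\subseteq\Gamma$ and $\tGa\cap Z^+(k)=1$. A central isogeny of semisimple groups takes arithmetic subgroups to arithmetic subgroups~\cite[I.3.2.9]{Mar}, and the omitted factors have finite arithmetic subgroups. So $\ad(\pi(\tGa))$ has finite index in $\ad(\Gamma)$.

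The group $\Gamma\cap\ker(\ad)$ is central and lies in $B(k)$. Let $T$ be the maximal torus of $B$. Then $B/T$ is wound, because an extension of $\GG_a$ by a torus splits and $B$ is pseudo-reductive. A wound group is compact over each $k_v$~\cite[Chapitre~VI]{Oes}, so its arithmetic subgroups are finite. Hence $\Gamma\cap\ker(\ad)$ has a free abelian subgroup $A\subset T(k)$ of finite index, and
\[
\Gamma_1\ =\ \pi(\tGa)\,A
\]
has finite index in $\Gamma$. By Lemma~\ref{lem:torus}, the closure of $A$ in $G(\ade)$ is the torsion-free group $\widehat A$.

If $g\in\tG^+(\ade)$ and $\pi(g)\in\widehat A$, then $g$ has central image in each $G_i$, so $g$ has finite order. Thus
\begin{equation}\label{eqn:disjoint}
\pi\bigl(\tG^+(\ade)\bigr)\cap\widehat A\ =\ 1.
\end{equation}
In particular $\Gamma_1\simeq\tGa\times A$. Write $\Omega$ for the closure of $\tGa$ in $\tG^+(\ade)$, which is open by strong approximation. By~\eqref{eqn:disjoint}, the open subgroup $C(G)\cap\widehat\Gamma_1$ of $C(G)$ fits into an exact sequence
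\begin{equation}\label{eqn:exact}
1\to C(\tG^+)\to C(G)\cap\widehat\Gamma_1\to Z^+(\ade)\cap\Omega\to1.
\end{equation}

Suppose that $Z^+(k_s)$ is non-trivial. For infinitely many $v$, this finite group consists of $k_v$-points, and for almost all of those $v$ it is contained in $\Omega$. So $C(G)$ is infinite.

Suppose now that $Z^+(k_s)$ is trivial. We use the fact that the points of a $k$-scheme of finite type, with values in a separable extension such as $k_v$, lie in the Zariski closure of its $k_s$-points~\cite[Lemma~C.4.1]{CGP}. First, this shows that $Z^+(\ade)$ is trivial. By~\eqref{eqn:exact}, it only remains to show that $\Gamma_1$ is closed in $\Gamma$, since it is then open and $\widehat\Gamma_1$ contains $C(G)$.

Let $\gamma\in\Gamma$ lie in the closure of $\Gamma_1$, so that $\gamma=\pi(g)a$ with $g\in\Omega$ and $a\in\widehat A$. Some power $\gamma^e$ lies in $\Gamma_1$, and then $a^e\in A$ by~\eqref{eqn:disjoint}. Since $\widehat A/A$ is torsion-free, we get $a\in A$. The fibre of $\tG^+\to G$ over $\gamma a^{-1}\in G(k)$ has at most one $k_s$-point, and it has the $k_v$-point $g_v$ for each $v\notin S$. By the fact just recalled, all the $g_v$ are equal to a single $k$-point. So $g\in\tG^+(k)\cap\Omega=\tGa$, and $\gamma\in\Gamma_1$ as required.
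\end{proof}

Note that~\eqref{eqn:exact} describes an open subgroup of $C(G)$ in every case. Note also that Theorems~\ref{thm:2} and~\ref{thm:3} can be combined. If the unipotent $k$-radical of a connected group is split and satisfies~(L), then the congruence kernel of the group is given by Theorem~\ref{thm:3}, applied to its maximal pseudo-reductive quotient.

\section{Examples}\label{S.examples}

In this final section we prove Theorem~\ref{thm:2}(iv), and we illustrate the limits of the other parts. We use the theorem of~\cite{BMS} that, over a function field, the groups $\SL_n$ for $n\ge3$ and $\Sp_{2n}$ for $n\ge2$ have trivial congruence kernel.

\begin{example}\label{ex:counter}
Let $n\ge3$ be divisible by $p$. Let $U$ be the quotient of the space of $n\times n$ matrices by the scalars, and put $G=\SL_n\ltimes U$, with the action by conjugation. The congruence subgroups of $G$ are Zariski dense, and $C(G/U)$ is trivial.

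If a matrix $X$ is fixed modulo scalars, then $g\mapsto gXg^{-1}-X$ is a homomorphism $\SL_n\to\GG_a$. It is therefore zero, and $X$ is a scalar. So $\Lie(U)$ has no non-zero fixed vector.

On the other hand, since $p$ divides $n$, the trace is a non-zero invariant linear form on $U$. It maps $\SL_n(\Oo)\ltimes U(\Oo)$ onto $\Oo$, which has uncountably many subgroups of index $p$. Only countably many subgroups are congruence subgroups, so $C(G)$ is infinite. This proves Theorem~\ref{thm:2}(iv).

The example also shows that, already in the statement on vector groups in~\cite[\S2.4]{PR}, it is the fixed vectors of the \emph{dual} representation which must be excluded.
\end{example}

\begin{example}\label{ex:heis}
Let $p$ be odd, let $Y$ be a symplectic space of dimension at least $4$, and let $\varphi:\GG_a^r\to\GG_a$ be an additive polynomial. Let $U_\varphi$ be the variety $Y^r\times\GG_a$, with the product
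\[
(y,z)(y',z')\ =\ \Bigl(y+y',\ z+z'+\varphi\bigl(\langle y_1,y_1'\rangle,\ldots,\langle y_r,y_r'\rangle\bigr)\Bigr),
\]
and put $G_\varphi=\Sp(Y)\ltimes U_\varphi$. The abelianization of $G_\varphi(k_v)$ is $k_v/\varphi(k_v^r)$, so Theorem~\ref{thm:1} is easy to apply.
\begin{enumerate}
\item For $\varphi(x)=x$, we get the Jacobi group, and $C(G_\varphi)$ is trivial. Thus the hypothesis of Theorem~\ref{thm:2}(iii) is not necessary.
\item For $\varphi(x)=x^p-x$, the group $C(G_\varphi)$ is infinite. This group is the quotient of the one in~(i) by a central \'etale subgroup of order $p$. So the two have the same Lie algebra and the same adjoint action, and no condition on these can characterize~(L).
\item For $\varphi=\sum_{i<p}t^ix_i^p$, the group $C(G_\varphi)$ is trivial, although $dz$ is a non-zero invariant linear form on $\Lie(U_\varphi)$. Here $\varphi$ is surjective on every $k_v$ but has no polynomial section. This is why generalized polynomials are needed.
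\item For $\varphi=x_{p-1}-\sum_{i<p}t^ix_i^p$, the character $\psi_v$ vanishes on $\varphi(k_v^p)$, so $C(G_\varphi)$ is infinite. After extending scalars to $k^{1/p}$, a linear change of variables turns $\varphi$ into $x_{p-1}-w^p$, and the congruence kernel becomes trivial. Thus~(L) is not a geometric condition.
\end{enumerate}
\end{example}

\begin{example}\label{ex:nonsplit}
Finally, we cannot remove the hypothesis that $G$ is a semidirect product from Theorem~\ref{thm:2}(ii). Let $G$ be the Jacobi group of Example~\ref{ex:heis}(i), and let $U$ be the central subgroup $\GG_a$. The action on $U$ is trivial, so~(L) fails. Nevertheless both $C(G)$ and $C(G/U)$ are trivial, by Theorem~\ref{thm:1}.
\end{example}

\end{document}
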